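\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bM{\mathbb{M}}
\newcommand\E{\mathbb{E}}
\newcommand\frZ{\mathfrak{Z}}
\newcommand\frz{\mathfrak{z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\vp{\varphi}
\newcommand\ii{\mathrm{i}}

\begin{document}

\title[A short proof of the filtering equations]
{A short proof of the filtering equations for partially observed jump diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

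\begin{abstract}
Germ and Gy\"ongy derived the filtering equations for jump diffusions with
correlated Wiener and Poisson noises and measurable coefficients of linear
growth. We give a short proof of their theorem under the same assumptions.
We show that the two sides of the Zakai equation have the same Fourier
transform with respect to the observation path, computing one side under the
original measure and the other under the reference measure. No conditional
expectation of a stochastic integral is calculated, and no optional
projection, martingale representation or regularisation of the likelihood
is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\cF,(\cF_t)_{t\geq0},P)$ be a complete filtered probability
space, and let $Z=(X,Y)$ be an adapted cadlag process in
$\bR^d\times\bR^{d'}$ which solves, on a finite interval $[0,T]$, the system
\begin{equation}\label{system}
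\begin{split}
dX_t={}&b(t,Z_t)\,dt+\sigma(t,Z_t)\,dW_t+\rho(t,Z_t)\,dV_t\\
&+\int_{\frZ_0}\eta(t,Z_{t-},\frz)\,\tilde N_0(d\frz,dt)
+\int_{\frZ_1}\xi(t,Z_{t-},\frz)\,\tilde N_1(d\frz,dt),\\
dY_t={}&B(t,Z_t)\,dt+dV_t+\int_{\frZ_1}\frz\,\tilde N_1(d\frz,dt).
\end{split}
\end{equation}
Here $(W,V)$ is an $\cF_t$-Wiener process in $\bR^{d_1}\times\bR^{d'}$, and
$\tilde N_j=N_j-\nu_j(d\frz)\,dt$, where $N_0$ and $N_1$ are independent
$\cF_t$-Poisson random measures. Their characteristic measures are
$\sigma$-finite, with $\nu_0$ defined on a separable measurable space
$\frZ_0$ and $\nu_1$ on the Borel sets of $\frZ_1=\bR^{d'}\setminus\{0\}$.
All coefficients are jointly measurable. The functions $b$, $\eta$, $\xi$
take values in $\bR^d$, and $B$, $\sigma$, $\rho$ in $\bR^{d'}$,
$\bR^{d\times d_1}$, $\bR^{d\times d'}$, respectively.

Only $Y$ is observed, and the filtering problem is to describe the
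conditional distribution $P_t$ of $X_t$ given $(Y_s)_{s\leq t}$. The answer
consists of a nonlinear equation for $P_t$, the Kushner--Shiryayev equation,
and a linear equation for a multiple $\mu_t$ of $P_t$, the Zakai equation.

For continuous observations these equations are classical, see \cite{BC}.
The innovation method \cite{FKK} obtains them from a martingale
representation theorem. The reference measure method, which goes back to
\cite{KS} and \cite{Za}, passes to a measure $Q$ under which the observation
is pure noise. One applies It\^o's formula to $\gamma_t^{-1}\vp(X_t)$, where
$\gamma_t^{-1}$ is the likelihood, and conditions on the observation. The
difficulty is that the likelihood need not be square integrable. In \cite{Be},
\cite{BC} and \cite{CP} it is replaced by
$\gamma_t^{-1}/(1+\varepsilon\gamma_t^{-1})$, and a passage to the limit
follows. The recent paper \cite{XXY} combines an entropy bound with
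martingale representation and optional projections. For derivations under
weak integrability conditions see also \cite{KL} and \cite{CCC}.

Observations with jumps are studied, among other places, in \cite{CC12},
\cite{CC14} and \cite{Qi}. For system \eqref{system}, where signal and
observation may have infinitely many common jumps, the filtering equations
were proved by Germ and Gy\"ongy \cite[Theorem 2.1]{GG}. We know of no other
proof in that generality. It rests on a projection theorem for six types of
Lebesgue, Wiener and Poisson integrals, obtained by approximation with simple
integrands and extended to $\sigma$-integrable ones by means of optional
projections. It also uses a theorem of Yor \cite{Yo} to obtain a cadlag
version of the filter.

In this paper we prove the same theorem without these tools. We use the
projected equation only as a candidate to be verified. Let $R_t$ be the
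right-hand side of the Zakai equation for $\mu_t(\vp)$, and let $e_t$ be a
bounded complex exponential of the observation path. By Bayes' formula and
the uniqueness of Fourier transforms, the equation is equivalent to
\begin{equation}\label{idea}
\E\big(e_t\vp(X_t)\big)=\E_Q(e_tR_t)\quad\text{for all such $e_t$}.
\end{equation}
The product rule, applied under $P$ on the left and under $Q$ on the right,
gives the same expression for both sides. The left-hand side is the
expectation of a bounded process in which the likelihood does not occur, so
there is nothing to regularise and nothing to project. The process $\mu$ is
given by an explicit integral over a path space, and it is cadlag by dominated
convergence.

The ingredients are known, and our contribution is their arrangement.
According to \cite{CP}, exponential test martingales were brought into
filtering by Krylov and Rozovskii. They are used to derive the Zakai equation
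for continuous observations in \cite{Be} and \cite{BC}, whose method is the
closest to ours. Multiplying $\vp(X)$ by an observable process under $P$ is
also how the integrand is identified in the innovation method. Writing $\mu_t$
as an integral over paths is the idea of Kallianpur and Striebel \cite{KS}.
Doob's $L\log L$ inequality is applied to the likelihood in \cite{CCC} and,
in the way we apply it, in \cite{XXY}. That an integrable supremum of the
likelihood gives path regularity of the filter is remarked in \cite{CP}.
Finally, our estimate \eqref{bracket} is modelled on the estimates for the
unprojected integrands in \cite[Section 4]{GG}.

The theorem is stated in Section \ref{sec main}. Section \ref{sec prelim}
contains a moment bound, the test martingales and the construction of $\mu$.
The theorem is proved in Section \ref{sec proof}. No result of \cite{GG} is
used.

We end with some notation. The functions on $\bR^d$ which are bounded and
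continuous together with their derivatives up to order two form the space
$C_b^2(\bR^d)$. We write $\bM$ for the set of finite Borel measures on
$\bR^d$, and $\mu(f)=\int f(x)\,\mu(dx)$, with any other arguments of $f$ held
fixed. We put $\mu(f)=0$ if $\mu(|f|)=\infty$; in the integrals below this
happens only on null sets. An $\bM$-valued process $(\mu_t)$ is adapted if
$\mu_t(\vp)$ is adapted for all bounded Borel $\vp$. It is weakly cadlag if
its paths are cadlag for the weak convergence of measures, and then $\mu_{t-}$
is the left limit. The $P$-completion of $\sigma(Y_s:s\leq t)$ is denoted by
$\cF^Y_t$. Repeated indices are summed, and $C$ is a nonrandom constant which
may change from line to line.

\section{Formulation of the main result}\label{sec main}

The following two assumptions are those of \cite{GG}.

\begin{assumption}\label{growth}
(i) For some constants $K_0,K_1,K_2\geq0$ and all $t\in[0,T]$,
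$z\in\bR^{d+d'}$,
\begin{gather*}
|b(t,z)|^2\leq K_0+K_1|z|^2,\qquad
|\sigma(t,z)|^2+|\rho(t,z)|^2+|B(t,z)|^2\leq K_0+K_2|z|^2,\\
|\eta(t,z,\cdot)|^2_{L_2(\nu_0)}+|\xi(t,z,\cdot)|^2_{L_2(\nu_1)}
\leq K_0+K_2|z|^2,\qquad
\int_{\frZ_1}|\frz|^2\,\nu_1(d\frz)\leq K_0.
\end{gather*}
(ii) $K_1\E|X_0|+K_2\E|X_0|^2<\infty$, where $0\cdot\infty=0$.
\end{assumption}

\begin{assumption}\label{girsanov}
The process
$$
\gamma_t=\exp\Big(-\int_0^tB^k(s,Z_s)\,dV^k_s
-\tfrac12\int_0^t|B(s,Z_s)|^2\,ds\Big)
$$
satisfies $\E\gamma_T=1$.
\end{assumption}

Then $\gamma$ is a positive continuous martingale, and $dQ=\gamma_T\,dP$
defines a probability measure equivalent to $P$. Girsanov's theorem
(see \cite[Sections II.4 and III.3]{JS}) states that under $Q$
$$
\tilde V_t=V_t+\int_0^tB(s,Z_s)\,ds
$$
is an $\cF_t$-Wiener process, and that $N_1$ is still an $\cF_t$-Poisson
random measure with characteristic measure $\nu_1$. Stochastic integrals
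against $\tilde V$ and $\tilde N_1$ are the same under $P$ and $Q$.

We abbreviate $b_t(x)=b(t,x,Y_t)$, and likewise for $\sigma$, $\rho$ and $B$.
For the jump coefficients we put $\xi_t(x,\frz)=\xi(t,x,Y_{t-},\frz)$ and
$\eta_t(x,\frz)=\eta(t,x,Y_{t-},\frz)$, with $Y_{0-}=Y_0$. With
$D_i=\partial/\partial x^i$, let
\begin{gather*}
\cL_t\vp=\tfrac12(\sigma_t^{ik}\sigma_t^{jk}+\rho_t^{il}\rho_t^{jl})D_iD_j\vp
+b^i_tD_i\vp,\qquad
\cM^k_t\vp=\rho^{ik}_tD_i\vp+B^k_t\vp,\\
I^\xi_t\vp(x,\frz)=\vp(x+\xi_t(x,\frz))-\vp(x),\qquad
J^\xi_t\vp=I^\xi_t\vp-\xi^i_tD_i\vp,
\end{gather*}
and define $I^\eta_t$, $J^\eta_t$ from $\eta_t$ by the same formulas.

\begin{theorem}[Germ and Gy\"ongy]\label{main}
Under Assumptions \ref{growth} and \ref{girsanov} there are $\bM$-valued,
$\cF^Y_t$-adapted, weakly cadlag processes $(\mu_t)_{t\in[0,T]}$ and
$(P_t)_{t\in[0,T]}$ with the following properties. For all $\omega$ and $t$
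we have $P_t=\mu_t/\mu_t({\bf1})$. For each $t$ and each bounded Borel
function $\vp$,
\begin{equation}\label{versions}
\mu_t(\vp)=\E_Q\big(\gamma_t^{-1}\vp(X_t)\,|\,\cF^Y_t\big),\qquad
P_t(\vp)=\E\big(\vp(X_t)\,|\,\cF^Y_t\big)\quad\text{(a.s.)}.
\end{equation}
For each $\vp\in C^2_b(\bR^d)$, almost surely for all $t\in[0,T]$,
\begin{equation}\label{zakai}
\begin{split}
\mu_t(\vp)={}&\mu_0(\vp)+\int_0^t\mu_s(\cL_s\vp)\,ds
+\int_0^t\mu_s(\cM^k_s\vp)\,d\tilde V^k_s\\
&+\int_0^t\!\int_{\frZ_0}\mu_s(J^\eta_s\vp)\,\nu_0(d\frz)\,ds
+\int_0^t\!\int_{\frZ_1}\mu_s(J^\xi_s\vp)\,\nu_1(d\frz)\,ds\\
&+\int_0^t\!\int_{\frZ_1}\mu_{s-}(I^\xi_s\vp)\,\tilde N_1(d\frz,ds)
\end{split}
\end{equation}
and
\begin{equation}\label{kushner}
\begin{split}
P_t(\vp)={}&P_0(\vp)+\int_0^tP_s(\cL_s\vp)\,ds
+\int_0^t\big(P_s(\cM^k_s\vp)-P_s(\vp)P_s(B^k_s)\big)\,d\bar V^k_s\\
&+\int_0^t\!\int_{\frZ_0}P_s(J^\eta_s\vp)\,\nu_0(d\frz)\,ds
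+\int_0^t\!\int_{\frZ_1}P_s(J^\xi_s\vp)\,\nu_1(d\frz)\,ds\\
&+\int_0^t\!\int_{\frZ_1}P_{s-}(I^\xi_s\vp)\,\tilde N_1(d\frz,ds),
\end{split}
\end{equation}
where $\bar V_t=\tilde V_t-\int_0^tP_s(B_s)\,ds$.
\end{theorem}

Besides It\^o's formula, Girsanov's theorem and the existence of regular
conditional distributions on Polish spaces, the proof uses two textbook
inequalities. For a nonnegative continuous martingale $M$, Doob's inequality
\cite[Section II.1]{RY} gives
\begin{equation}\label{doob}
\E\sup_{t\leq T}M_t\leq 2+2\,\E(M_T\log^+M_T).
\end{equation}
For a cadlag locally square integrable martingale $m$ with $m_0=0$ and
continuous predictable quadratic variation $\langle m\rangle$, Lenglart's
inequality \cite[Proposition IV.4.7]{RY} gives
\begin{equation}\label{lenglart}
\E\sup_{t\leq T}|m_t|\leq3\,\E\langle m\rangle_T^{1/2}.
\end{equation}

\section{Preliminaries}\label{sec prelim}

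From now on Assumptions \ref{growth} and \ref{girsanov} are in force. Passing
to $\cF_{t+}$, we take the filtration $(\cF_t)$ to be right-continuous.

We may also assume that $\E|Y_0|^2<\infty$. Indeed, multiply both $P$ and $Q$
by the bounded positive density $w=e^{-|Y_0|}/\E e^{-|Y_0|}$. Since $w$ is
$\cF^Y_0$-measurable, this changes neither the null sets nor the conditional
expectations given $\cF_t$ or $\cF^Y_t$. Hence it preserves the laws of the
noises, the stochastic integrals, both assumptions and every assertion of the
theorem.

All integrands will be controlled by the single random function
$$
h_t(x)=1+|b_t(x)|+|\sigma_t(x)|^2+|\rho_t(x)|^2+|B_t(x)|^2
+|\eta_t(x,\cdot)|^2_{L_2(\nu_0)}+|\xi_t(x,\cdot)|^2_{L_2(\nu_1)}.
$$
Namely, for $\vp\in C^2_b(\bR^d)$ Taylor's formula gives
\begin{equation}\label{taylor}
|\cL_t\vp|+|J^\eta_t\vp|_{L_1(\nu_0)}+|J^\xi_t\vp|_{L_1(\nu_1)}
+\sum_k|\cM^k_t\vp|^2+|I^\xi_t\vp|^2_{L_2(\nu_1)}\leq Ch_t.
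\end{equation}

\begin{lemma}\label{lemma moment}
We have $\E\int_0^Th_t(X_t)\,dt<\infty$.
\end{lemma}

\begin{proof}
Let $\tau_n=\inf\{t:|Z_t|>n\}$, and let $A\in\cF_0$ be an event on which $Z_0$
is bounded. By \eqref{system}, the growth conditions and It\^o's isometry,
$$
\E{\bf1}_A|Z_{t\wedge\tau_n}|^2\leq C\,\E{\bf1}_A(1+|Z_0|^2)
+C\int_0^t\E{\bf1}_A{\bf1}_{s<\tau_n}|Z_s|^2\,ds<\infty,
$$
with $C$ independent of $A$ and $n$. The lemmas of Gronwall and Fatou give
$\E(|Z_t|^2|\cF_0)\leq C(1+|Z_0|^2)$, and hence also
$\E(|Z_t|\,|\cF_0)\leq C(1+|Z_0|)$. Outside the countably many jump times of
$Y$ we have $h_t(X_t)\leq C(1+K_1|Z_t|+K_2|Z_t|^2)$. Thus the expectation in
the lemma is at most $C(1+K_1\E|Z_0|+K_2\E|Z_0|^2)<\infty$.
\end{proof}

For $a\in\bR^{d'}$ put
$$
\psi(a)=-\tfrac12|a|^2
+\int_{\frZ_1}\big(\exp(\ii a\cdot\frz)-1-\ii a\cdot\frz\big)\,\nu_1(d\frz),
$$
where $\ii$ is the imaginary unit. Let $\cE$ be the set of the processes
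$$
e_t=\exp\Big(\ii v\cdot Y_0+\ii\int_0^tu^k_s\,dY^k_s-\int_0^t\psi(u_s)\,ds\Big),
\qquad t\in[0,T],
$$
where $v\in\bR^{d'}$ and $u:[0,T]\to\bR^{d'}$ is a nonrandom left-continuous
step function. Each of them is bounded and $\cF^Y_t$-adapted. Since
$dY_t=d\tilde V_t+\int_{\frZ_1}\frz\,\tilde N_1(d\frz,dt)$, It\^o's formula
gives
\begin{equation}\label{de}
de_t=e_{t-}\Big(\ii u^k_t\,d\tilde V^k_t
+\int_{\frZ_1}\chi_t(\frz)\,\tilde N_1(d\frz,dt)\Big),
\qquad \chi_t(\frz)=\exp(\ii u_t\cdot\frz)-1,
\end{equation}
where $|\chi_t|^2_{L_2(\nu_1)}\leq K_0|u_t|^2$. In particular, $e$ is a
bounded $\cF_t$-martingale under $Q$.

\begin{lemma}\label{lemma fourier}
Let $t\in[0,T]$, and let $\zeta$ be a $Q$-integrable random variable.
\begin{enumerate}
\item[(i)] If $\zeta$ is $\cF^Y_t$-measurable and $\E_Q(e_t\zeta)=0$ for all
$e\in\cE$, then $\zeta=0$ (a.s.).
\item[(ii)] If $\zeta$ is $\cF_t$-measurable, then
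$\E_Q(\zeta|\cF^Y_T)=\E_Q(\zeta|\cF^Y_t)$ (a.s.).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0=t_0<\dots<t_n=t$. The image of the finite signed measure
$\zeta\,dQ$ under $(Y_0,Y_{t_1}-Y_{t_0},\dots,Y_{t_n}-Y_{t_{n-1}})$ has zero
Fourier transform, so it is zero. Thus $\zeta\,dQ$ vanishes on an algebra which
generates $\cF^Y_t$ up to null sets.

(ii) Put $\zeta_s=\E_Q(\zeta|\cF^Y_s)$. For $e\in\cE$ the martingale property
gives
$$
\E_Q(e_T\zeta_T)=\E_Q(e_T\zeta)=\E_Q(e_t\zeta)=\E_Q(e_t\zeta_t)
=\E_Q(e_T\zeta_t).
$$
Now apply (i) at time $T$ to $\zeta_T-\zeta_t$.
\end{proof}

\begin{lemma}\label{lemma mu}
There is an $\bM$-valued, $\cF^Y_t$-adapted, weakly cadlag process $\mu$ which
satisfies the first equation in \eqref{versions} and has the following
properties.
\begin{enumerate}
\item[(i)] The process $\lambda_t=\mu_t({\bf1})$ is positive and continuous for
every $\omega$, and $\E_Q\sup_{t\leq T}\lambda_t<\infty$.
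\item[(ii)] If $f=f(\omega,x)$ is $\cF^Y_t\otimes\cB(\bR^d)$-measurable, and
either $f\geq0$ or $\E|f(X_t)|<\infty$, then
\begin{equation}\label{bayes}
\E_Q\mu_t(f)=\E f(X_t).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The density of $P$ with respect to $Q$ on $\cF_t$ is $\gamma_t^{-1}$. Hence
$\gamma^{-1}$ is a $Q$-martingale, and by \eqref{doob}
\begin{equation}\label{sup}
\E_Q\sup_{t\leq T}\gamma_t^{-1}
\leq2+2\,\E_Q\big(\gamma_T^{-1}|\log\gamma_T|\big)
=2+2\,\E|\log\gamma_T|<\infty,
\end{equation}
because $\E\int_0^T|B(t,Z_t)|^2\,dt<\infty$ by Lemma \ref{lemma moment}.

The pair of paths $(\gamma^{-1},X)$ is a random element of the Polish space
$$
S=C([0,T];(0,\infty))\times D([0,T];\bR^d),
$$
where $D$ is the Skorokhod space. Let $\kappa(\omega,d\ell,d\mathbf x)$ be its
regular conditional distribution under $Q$ given $\cF^Y_T$. By \eqref{sup},
the random variable $L=\int_S\sup_{t\leq T}\ell_t\,d\kappa$ is $Q$-integrable.
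On the null set $\{L=\infty\}$ we replace $\kappa$ by a fixed Dirac measure,
so that $L$ is finite everywhere. Define
\begin{equation}\label{def mu}
\mu_t(\vp)=\int_S\ell_t\,\vp(\mathbf x_t)\,\kappa(d\ell,d\mathbf x).
\end{equation}
For every $\omega$, dominated convergence shows that $\mu$ is weakly cadlag,
with $\mu_{t-}(\vp)=\int_S\ell_t\,\vp(\mathbf x_{t-})\,d\kappa$, and that
$\lambda$ is continuous. Since $0<\lambda_t\leq L$, we have (i).

For bounded Borel $\vp$, the right-hand side of \eqref{def mu} is a version of
$\E_Q(\gamma_t^{-1}\vp(X_t)|\cF^Y_T)$. Lemma \ref{lemma fourier}(ii)
therefore gives the first equation in \eqref{versions}. As $\cF^Y_t$ is
complete, $\mu$ is adapted. For $f={\bf1}_A(\omega){\bf1}_\Gamma(x)$ with
$A\in\cF^Y_t$ and $\Gamma\in\cB(\bR^d)$ we get
$$
\E_Q\mu_t(f)=\E_Q\big(\gamma_t^{-1}f(X_t)\big)=\E f(X_t).
$$
Thus the two sides of \eqref{bayes} are the integrals of $f$ against two
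probability measures on $\cF^Y_t\otimes\cB(\bR^d)$ which agree on rectangles.
This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Take $\mu$ from Lemma \ref{lemma mu} and put $P_t=\mu_t/\lambda_t$. This
process is $\cF^Y_t$-adapted and weakly cadlag, with
$P_{t-}=\mu_{t-}/\lambda_t$. For $A\in\cF^Y_t$ and bounded Borel $\vp$, the
function $f={\bf1}_A(\vp-P_t(\vp))$ satisfies $\mu_t(f)=0$. Hence
$\E f(X_t)=0$ by \eqref{bayes}, which is the second equation in
\eqref{versions}.

Fix $\vp\in C^2_b(\bR^d)$ and $e\in\cE$. With $u$ and $\chi$ as in
\eqref{de}, set
\begin{align*}
\cA_t\vp&=\cL_t\vp+\int_{\frZ_0}J^\eta_t\vp\,\nu_0(d\frz)
+\int_{\frZ_1}J^\xi_t\vp\,\nu_1(d\frz),\\
g_t&=\cA_t\vp+\ii u^k_t\cM^k_t\vp
+\int_{\frZ_1}\chi_t\,I^\xi_t\vp\,\nu_1(d\frz).
\end{align*}
By \eqref{taylor} and $h_t\geq1$ we have $|g_t|\leq Ch_t$. By \eqref{bayes}
and Lemma \ref{lemma moment},
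\begin{equation}\label{H}
H:=\int_0^T\mu_t(h_t)\,dt\quad\text{satisfies}\quad
\E_QH=\E\int_0^Th_t(X_t)\,dt<\infty.
\end{equation}
The paths of $X$, $e$ and $\mu$ have at most countably many jumps, so we omit
left limits in integrals against $dt$. We now compute the two sides of
\eqref{idea}.

\medskip\noindent
\emph{Step 1. The left-hand side, under $P$.}
Being independent, $N_0$ and $N_1$ almost surely have no common jump times.
It\^o's formula therefore gives
\begin{align*}
d\vp(X_t)={}&\cA_t\vp(X_t)\,dt+(\sigma^{jk}_tD_j\vp)(X_t)\,dW^k_t
+(\rho^{jk}_tD_j\vp)(X_t)\,dV^k_t\\
&+\int_{\frZ_0}I^\eta_t\vp(X_{t-},\frz)\,\tilde N_0(d\frz,dt)
+\int_{\frZ_1}I^\xi_t\vp(X_{t-},\frz)\,\tilde N_1(d\frz,dt).
\end{align*}
Substituting $d\tilde V_t=dV_t+B_t(X_t)\,dt$ in \eqref{de}, we see that under
$P$ the process $e$ has drift $\ii e_tu^k_tB^k_t(X_t)\,dt$ and a martingale
part driven by $V$ and $\tilde N_1$ alone. The predictable covariation of the
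martingale parts of $e$ and $\vp(X)$ thus has differential
$$
e_t\Big(\ii u^k_t(\rho^{jk}_tD_j\vp)(X_t)
+\int_{\frZ_1}\chi_t(\frz)\,I^\xi_t\vp(X_t,\frz)\,\nu_1(d\frz)\Big)\,dt.
$$
In the product rule this is added to $e_t\cA_t\vp(X_t)\,dt$ and
$\ii e_tu^k_t(B^k_t\vp)(X_t)\,dt$, and the sum is $e_tg_t(X_t)\,dt$. Hence
$$
e_t\vp(X_t)-\int_0^te_sg_s(X_s)\,ds
$$
is a local martingale under $P$. It is bounded in modulus by the integrable
random variable $C+C\int_0^Th_s(X_s)\,ds$, so it is a martingale. Taking
expectations and applying \eqref{bayes} to each term, we obtain
\begin{equation}\label{left}
\E_Q\big(e_t\mu_t(\vp)\big)=\E_Q\big(e_0\mu_0(\vp)\big)
+\int_0^t\E_Q\big(e_s\mu_s(g_s)\big)\,ds.
\end{equation}

\medskip\noindent
\emph{Step 2. The right-hand side, under $Q$.}
By \eqref{taylor} and \eqref{H}, the Lebesgue integrals in \eqref{zakai}
converge absolutely almost surely. By Fubini's theorem the right-hand side of
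\eqref{zakai} is
$$
R_t=\mu_0(\vp)+\int_0^t\mu_s(\cA_s\vp)\,ds+m_t,
$$
where
$$
m_t=\int_0^t\mu_s(\cM^k_s\vp)\,d\tilde V^k_s
+\int_0^t\!\int_{\frZ_1}\mu_{s-}(I^\xi_s\vp)\,\tilde N_1(d\frz,ds).
$$
Let us check that $m$ is well defined. Since $\mu$ is adapted and weakly
cadlag, the kernels $\mu_s$ and $\mu_{s-}$ are respectively optional and
predictable for $(\cF^Y_s)$, and so are the two integrands, jointly with
$\frz$. The Cauchy--Schwarz inequality
$|\mu_s(f)|^2\leq\lambda_s\mu_s(|f|^2)$ and \eqref{taylor} give
\begin{equation}\label{bracket}
\int_0^T\Big(\sum_k|\mu_s(\cM^k_s\vp)|^2
+\int_{\frZ_1}|\mu_s(I^\xi_s\vp)|^2\,\nu_1(d\frz)\Big)\,ds
\leq CH\sup_{s\leq T}\lambda_s<\infty\quad\text{(a.s.)}.
\end{equation}
Thus $m$ is a locally square integrable martingale under $Q$, and the left-hand
side of \eqref{bracket} is $\langle m\rangle_T$. In particular
$\langle m\rangle_T^{1/2}\leq C(H+\sup_s\lambda_s)$, and by \eqref{lenglart},
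\eqref{H} and Lemma \ref{lemma mu}(i),
$$
\E_Q\sup_{t\leq T}|R_t|\leq C\,\E_Q\Big(H+\sup_{s\leq T}\lambda_s\Big)<\infty.
$$

Under $Q$ the process $e$ has no drift, and by \eqref{de}
$$
d\langle e,m\rangle_t=e_t\Big(\ii u^k_t\mu_t(\cM^k_t\vp)
+\int_{\frZ_1}\chi_t(\frz)\,\mu_t(I^\xi_t\vp)\,\nu_1(d\frz)\Big)\,dt.
$$
In the product rule this is added to $e_t\mu_t(\cA_t\vp)\,dt$, and by Fubini's
theorem the sum is $e_t\mu_t(g_t)\,dt$. Hence
$$
e_tR_t-\int_0^te_s\mu_s(g_s)\,ds
$$
is a local martingale under $Q$. It is bounded in modulus by
$C\sup_s|R_s|+CH$, so it is a martingale, and
\begin{equation}\label{right}
\E_Q(e_tR_t)=\E_Q\big(e_0\mu_0(\vp)\big)
+\int_0^t\E_Q\big(e_s\mu_s(g_s)\big)\,ds.
\end{equation}

\medskip\noindent
\emph{Step 3. Comparison.}
By \eqref{system}, the process $Y$ has a jump $\frz\neq0$ at time $s$ exactly
when $N_1$ has an atom at $(\frz,s)$. So $N_1$ is the jump measure of $Y$, and
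it is $\cF^Y_t$-adapted. Then so is
$$
\tilde V_t=Y_t-Y_0-\int_0^t\!\int_{\frZ_1}\frz\,\tilde N_1(d\frz,ds).
$$
Thus all integrands and integrators in $R$ are $\cF^Y_t$-adapted, and
$\zeta=\mu_t(\vp)-R_t$ is $\cF^Y_t$-measurable and $Q$-integrable. By
\eqref{left} and \eqref{right}, $\E_Q(e_t\zeta)=0$ for every $e\in\cE$.
Lemma \ref{lemma fourier}(i) gives $\mu_t(\vp)=R_t$ almost surely for each $t$.
Both processes are cadlag, so \eqref{zakai} holds almost surely for all $t$.

\medskip\noindent
\emph{Step 4. Normalisation.}
For the constant function ${\bf1}$, equation \eqref{zakai} reads
$d\lambda_t=\lambda_tP_t(B^k_t)\,d\tilde V^k_t$. As $\lambda$ is positive and
continuous, \eqref{bracket} with $\vp={\bf1}$ shows that
$\int_0^T|P_t(B_t)|^2\,dt<\infty$ almost surely. So $\bar V$ is well defined,
and It\^o's formula gives
$$
d\lambda_t^{-1}=-\lambda_t^{-1}P_t(B^k_t)\,d\bar V^k_t.
$$
By \eqref{zakai} and the product rule for
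$P_t(\vp)=\lambda_t^{-1}\mu_t(\vp)$,
\begin{align*}
dP_t(\vp)={}&P_t(\cA_t\vp)\,dt+P_t(\cM^k_t\vp)\,d\tilde V^k_t
+\int_{\frZ_1}P_{t-}(I^\xi_t\vp)\,\tilde N_1(d\frz,dt)\\
&-P_t(\vp)P_t(B^k_t)\,d\bar V^k_t-P_t(\cM^k_t\vp)P_t(B^k_t)\,dt.
\end{align*}
The second and the last terms on the right add up to
$P_t(\cM^k_t\vp)\,d\bar V^k_t$. This is \eqref{kushner}, and the theorem is
proved. \qed

\begin{remark}
Apart from the condition $\int_{\frZ_1}|\frz|^2\,\nu_1(d\frz)<\infty$ and the
finiteness of $h$, Assumption \ref{growth} was used only in Lemma
\ref{lemma moment}. If these two conditions and Assumption \ref{girsanov} hold,
it is enough to require that
$$
\Theta:=\E\Big(\int_0^Th_t(X_t)\,dt\,\Big|\,Y_0\Big)<\infty\quad\text{(a.s.)}.
$$
Indeed, $\Theta\geq T$, so at the beginning of Section \ref{sec prelim} we can
take $w=\Theta^{-1}/\E\Theta^{-1}$. Under the new measure the conclusion of
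Lemma \ref{lemma moment} holds, and the rest of the proof is unchanged.
\end{remark}

\end{document}
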